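\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Gaussian beams at a fold caustic]{A short proof of the Gaussian beam error estimate at a fold caustic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafitte and Runborg proved that a first order Gaussian beam superposition for the Helmholtz equation $\Delta u+k^2(1-x)u=0$ has pointwise error $O(k^{-5/6})$ on a fold caustic. We give a short proof of their theorem. On the caustic, the phase of the superposition is the cube of an explicit complex function, and its imaginary part vanishes only to fourth order. These two facts reduce the estimate to Taylor's formula and the contour integral for the Airy function.
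\end{abstract}

\maketitle

\section{Introduction}

A Gaussian beam is an approximate high frequency wave that is concentrated near a single ray \cite{Ralston}. Superpositions of beams remain finite where rays focus, and they are therefore used to compute wave fields with caustics.

The accuracy of such superpositions is well understood in integral norms. For first order beams and wave number $k$, relative errors $O(k^{-1/2})$ were established in \cite{LRT13,LRRT}, and the rate $O(k^{-1})$ was obtained for the Schr\"odinger equation in \cite{Zheng}. In the maximum norm, the rate $O(k^{-1})$ holds away from caustics \cite{LRT16}. Lafitte and Runborg \cite{LR} showed that the same relative accuracy is attained on the caustic itself for the model problem
\begin{equation}\label{helm}
  \Delta u+k^2(1-x)u=0,\qquad (x,y)\in\R^2,\quad k>0.
\end{equation}
Here a wave with trace $A(y)e^{iky\sin\Theta}$ on $x=0$ comes in from the left. Its rays turn on the line $x=x_c:=\cos^2\Theta$, which is a fold caustic, and there the solution has size $k^{1/6}$. The aim of this paper is to give a simpler proof of their result, which reads as follows.

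\begin{thm}[{\cite[Theorem 1.1]{LR}}]\label{main}
Let $A\in\mathcal S(\R)$ and $0<\bar\Theta_0\le\Theta\le\bar\Theta_1<\pi/2$. Let $u$ be the exact solution \eqref{udef} of \eqref{helm}, and let $u_{GB}$ be the first order Gaussian beam superposition \eqref{ugbdef}. Then
$$
  \|u_{GB}(x_c,\cdot)-u(x_c,\cdot)\|_{L^\infty}\le Ck^{-5/6},
$$
where $C$ depends only on $A$, $\bar\Theta_0$ and $\bar\Theta_1$.
\end{thm}

The proof in \cite{LR}, which is the only earlier one known to us, compares the Fourier transforms of $u$ and $u_{GB}$ in $y$. The second transform is an oscillatory integral that does not converge absolutely. It is regularized, controlled by non-stationary phase estimates, and expanded around the Airy integral, which brings in derivatives of $\Ai$ up to order eight.

We leave $u_{GB}$ in physical space, where it is an absolutely convergent integral over a ray parameter $\theta$, and make two observations about its phase $\phi$. First, $\phi=-w^3/3$ for an explicit complex function $w(\theta)$, so the functions $w^nw'e^{ik\phi}$ can be integrated by Cauchy's theorem. Second, $\im\phi\ge c\min(\theta^4,1)$. Hence, once the amplitude has been expanded in the functions $w^nw'$, the remainder can be estimated by its absolute value. This yields an explicit two-term approximation of $u_{GB}$, and the standard asymptotics of $\Ai$ yield the same two terms for $u$. No cut-off functions or integrations by parts are needed.

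The tools are classical. Reducing a phase to a cubic is the device of Chester, Friedman and Ursell \cite{CFU}, applied to caustics by Ludwig \cite{Ludwig}, and termwise integration through a saddle point is Laplace's method for contour integrals \cite[Chapter 4]{Olver}. Quartic damping along a line tangent to a ray was used by Ralston and Tiruviluamala \cite{RT}, and beam superpositions were related to Maslov's asymptotic theory by Klime\v{s} \cite{Klimes}. The imaginary part of $\phi$ is computed in \cite[Section 5]{LR}, but only its sign is used there. The cancellation \eqref{cancel} below appears in another form in \cite[Section 8.3]{LR}, and our estimate \eqref{Gest} is close to the one in \cite[Section 8.2]{LR}. Our proof relies on \cite{LR} only for the definitions of $u$ and $u_{GB}$.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:expr} gives formulae for the two solutions. The function $w$ is constructed in Section~\ref{sec:phase}. Both solutions are estimated in Section~\ref{sec:est}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}. The standard facts (P1)--(P3) about the Airy function that we use are listed in Section~\ref{sec:airy}.

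\section{Preliminaries}\label{sec:prel}

We set
$$
  \xi_0=\cos\Theta,\qquad \eta_0=\sin\Theta,\qquad
  \alpha=e^{i\pi/3},\qquad \beta=1+2i\xi_0 .
$$
Thus $x_c=\xi_0^2$, and both $\xi_0$ and $\eta_0$ are bounded away from zero. The positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $A$, $\bar\Theta_0$ and $\bar\Theta_1$. Fractional powers are principal values, and $\hat A(\omega)=\int A(y)e^{-i\omega y}\,dy$. (The scaled frequency of \cite{LR} is $\eta=\omega/k$.)

Both solutions will be compared with the function
\begin{equation}\label{Udef}
  U(y)=k^{1/6}Pe^{ik\eta_0y}
  \Bigl[\Ai(0)A(Y)-2i\eta_0k^{-1/3}\Ai'(0)A'(Y)\Bigr],
\end{equation}
where
$$
  Y=y-2\xi_0\eta_0,\qquad
  P=2(\pi\xi_0)^{1/2}e^{-i\pi/4}e^{\frac23ik\xi_0^3}.
$$

\section{Expressions for the two solutions}\label{sec:expr}

\subsection{Exact solution}

The solution defined in \cite[Section 3]{LR} is
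\begin{equation}\label{udef}
  u(x,y)=\frac{e^{ik\eta_0y}}{2\pi}\int
  G(k^{2/3}X)\Ai\bigl(k^{2/3}(x-X)\bigr)\hat A(\omega)e^{i\omega y}\,d\omega,
\end{equation}
where
$$
  X=1-\Bigl(\eta_0+\frac{\omega}{k}\Bigr)^2,\qquad
  G(t)=\frac{\bar\alpha}{\Ai(\alpha t)}.
$$
Each Fourier mode in \eqref{udef} solves \eqref{helm}. The factor $G$ normalizes the modes so that the incoming part of $u$ equals $A(y)e^{ik\eta_0y}$ on $x=0$.

\subsection{Gaussian beam superposition}

The approximation defined in \cite[Section 4.2]{LR} is
\begin{equation}\label{ugbdef}
  u_{GB}(x,y)=\sqrt{\frac{k}{2\pi}}\int a(s;z)\,
  e^{ik\left(S(s;z)+(x-x(s))\xi(s)+\frac12m_{11}(s)(x-x(s))^2\right)}dz,
\end{equation}
where $s=(y-z)/(2\eta_0)$ and
\begin{align*}
  x(s)&=2s\xi_0-s^2, & S(s;z)&=\eta_0z+2s-2s^2\xi_0+\tfrac23s^3,\\
  \xi(s)&=\xi_0-s, & m_{11}(s)&=\frac{2i-(\xi_0+s)\beta}{2q(s)},\\
  q(s)&=1+2is-\beta s^2, & a(s;z)&=A(z)\frac{(-i\xi_0\beta/2)^{1/2}}{\sqrt{q(s)}}.
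\end{align*}
The root of $q$ is $\sqrt q=\beta^{1/2}(q/\beta)^{1/2}$, which is the continuous branch with $\sqrt{q(0)}=1$.

We evaluate \eqref{ugbdef} at $x=x_c$ in the variable $\theta=s-\xi_0$. Then
$$
  z=Y-2\eta_0\theta,\qquad x_c-x(s)=\theta^2,\qquad \xi(s)=-\theta,\qquad
  S=\eta_0y+\tfrac23\xi_0^3+\tfrac23\theta^3 .
$$
Moreover, $q(s)=\beta\eta_0^2+\theta\,[2i-(\xi_0+s)\beta]$, and the bracket is the numerator of $m_{11}(s)$. If we write $q(s)=\beta\eta_0^2Q(\theta)$, we therefore have
$$
  Q(\theta)=1+2b\theta-\frac{\theta^2}{\eta_0^2},\qquad
  b=\frac{i/\beta-\xi_0}{\eta_0^2},\qquad
  2\theta\,m_{11}(s)=1-\frac1{Q(\theta)} .
$$
The amplitude becomes $a=e^{-i\pi/4}(\xi_0/2)^{1/2}\eta_0^{-1}A(z)Q^{-1/2}$, and we obtain
\begin{equation}\label{ugbc}
  u_{GB}(x_c,y)=\frac{k^{1/2}Pe^{ik\eta_0y}}{2\pi}\int g(\theta)e^{ik\phi(\theta)}\,d\theta,
  \qquad g(\theta)=\frac{A(Y-2\eta_0\theta)}{Q(\theta)^{1/2}},
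\end{equation}
with the phase
\begin{equation}\label{phidef}
  \phi(\theta)=-\frac{\theta^3}{3}+\frac12m_{11}(s)\theta^4=-\frac{\theta^3}{3}h(\theta),
  \qquad h=\frac14\Bigl(1+\frac3Q\Bigr).
\end{equation}

\section{Properties of the amplitude and phase}\label{sec:phase}

In view of \eqref{phidef} we define
$$
  w(\theta)=\theta\,h(\theta)^{1/3},\qquad\text{so that}\qquad \phi=-w^3/3 .
$$
We also introduce two sectors in which $e^{-i\zeta^3/3}$ decays,
$$
  \Sigma_-=\{-\pi<\arg\zeta<-2\pi/3\},\qquad
  \Sigma_+=\{-\pi/3<\arg\zeta<0\}.
$$

\begin{lem}\label{lem:phase}
The functions $Q^{-1/2}$ and $w$ are smooth in $(\theta,\Theta)\in\R\times(0,\pi/2)$, and $w(\pm1)\in\Sigma_\pm$. For all real $\theta$,
\begin{equation}\label{damp}
  |Q(\theta)|\ge c,\qquad \im\phi(\theta)\ge c\min(\theta^4,1).
\end{equation}
For $|\theta|\le1$,
\begin{equation}\label{cancel}
  w=\theta+O(\theta^2),\qquad Q^{-1/2}=w'+O(\theta^2).
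\end{equation}
\end{lem}

\begin{proof}
Since $\im b=(\eta_0|\beta|)^{-2}\ge1/5$, the formulae
$$
  \im Q=2\theta\im b,\qquad \im h=-\frac{3\theta\im b}{2|Q|^2}
$$
show that $Q$ and $h$ are real only at $\theta=0$, where both equal one. They thus avoid $(-\infty,0]$, and their principal powers are smooth. As $\im h(1)<0<\im h(-1)$, we also get $w(\pm1)=\pm h(\pm1)^{1/3}\in\Sigma_\pm$.

The first bound in \eqref{damp} follows from $|Q|\ge|\im Q|\ge2|\theta|/5$, together with $Q=1+O(|\theta|)$ near the origin. The second follows from
$$
  \im\phi=\frac{\theta^4\im b}{2|Q|^2},\qquad |Q|\le C(1+\theta^2).
$$
Finally, $h=1-\frac32b\theta+O(\theta^2)$, so the Taylor series of $w$ begins with $\theta-\frac12b\theta^2$. Hence $w'$ and $Q^{-1/2}$ are both equal to $1-b\theta+O(\theta^2)$.
\end{proof}

\section{Solution estimates}\label{sec:est}

Throughout this section $k\ge1$.

\subsection{Estimate of the Gaussian beam superposition}

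We begin with the integrals that can be evaluated by Cauchy's theorem.

\begin{lem}\label{lem:moments}
For $n=0,\ldots,4$,
$$
  \int_{-1}^1w^nw'e^{ik\phi}\,d\theta=2\pi i^n\Ai^{(n)}(0)\,k^{-(n+1)/3}+O(e^{-ck}).
$$
\end{lem}

\begin{proof}
The left side is the integral of $\zeta^ne^{-ik\zeta^3/3}$ along the arc $\zeta=w(\theta)$, $-1\le\theta\le1$. We extend this arc by the two rays $\zeta=tw(\pm1)$, $t\ge1$. On them
$$
  |e^{-ik\zeta^3/3}|=e^{-kt^3\im\phi(\pm1)}\le e^{-ckt^3}\le e^{-ck}e^{-c(t^3-1)}
$$
by \eqref{damp}, so they contribute $O(e^{-ck})$. The extended path runs from infinity in $\Sigma_-$ to infinity in $\Sigma_+$. After scaling $\zeta$ by $k^{1/3}$, the integral along it is given by \eqref{airymom} in (P3).
\end{proof}

\begin{lem}\label{lem:gb}
For all $y\in\R$ we have $|u_{GB}(x_c,y)-U(y)|\le Ck^{-5/6}$.
\end{lem}

\begin{proof}
By \eqref{damp}, the part $|\theta|\ge1$ of the integral in \eqref{ugbc} is at most $Ce^{-ck}\|A\|_{L^1}$ in modulus.

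On $[-1,1]$, the derivatives of order at most five of $g$ and of $w^nw'$, $0\le n\le4$, are bounded uniformly in $y$ and $\Theta$. Since $w^nw'=\theta^n+O(|\theta|^{n+1})$, matching Taylor coefficients up to order four gives a triangular linear system with unit diagonal. Its solution $g_0,\ldots,g_4$ satisfies
\begin{equation}\label{taylor}
  g(\theta)=\sum_{n=0}^4g_nw^nw'+O(|\theta|^5),\qquad |g_n|\le C .
\end{equation}
By \eqref{cancel} we have $g=\bigl(A(Y)-2\eta_0A'(Y)w\bigr)w'+O(\theta^2)$, and hence
$$
  g_0=A(Y),\qquad g_1=-2\eta_0A'(Y).
$$

We multiply \eqref{taylor} by $e^{ik\phi}$ and integrate over $[-1,1]$. By \eqref{damp}, the remainder contributes at most
$$
  C\int|\theta|^5e^{-ck\theta^4}\,d\theta\le Ck^{-3/2}.
$$
The other terms are given by Lemma~\ref{lem:moments}. The term $n=2$ is exponentially small because $\Ai''(0)=0$, and the terms $n=3,4$ are $O(k^{-4/3})$. Consequently,
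$$
  \frac1{2\pi}\int ge^{ik\phi}\,d\theta
  =k^{-1/3}\Ai(0)g_0+ik^{-2/3}\Ai'(0)g_1+O(k^{-4/3}).
$$
Inserting this in \eqref{ugbc} proves the lemma.
\end{proof}

\subsection{Estimate of the exact solution}

\begin{lem}\label{lem:exact}
For all $y\in\R$ we have $|u(x_c,y)-U(y)|\le Ck^{-5/6}$.
\end{lem}

\begin{proof}
Let
$$
  \rho=k^{2/3}(x_c-X)=2\eta_0\omega k^{-1/3}+\omega^2k^{-4/3}.
$$
By Fourier inversion, $U(y)$ is obtained from \eqref{udef} at $x=x_c$ upon replacing $\Ai(\rho)$ and $G(k^{2/3}X)$ by
$$
  N_0=\Ai(0)+2\eta_0\omega k^{-1/3}\Ai'(0)
  \qquad\text{and}\qquad
  G_0=k^{1/6}Pe^{-2i\xi_0\eta_0\omega},
$$
respectively. We claim that, for all real $\omega$,
\begin{align}
  |\Ai(\rho)-N_0|&\le Ck^{-1}(1+\omega^2)^3,\label{Nest}\\
  |G(k^{2/3}X)-G_0|&\le Ck^{-5/6}(1+\omega^2).\label{Gest}
\end{align}
Since $|\Ai(\rho)|\le C$ and $|G_0|\le Ck^{1/6}$, these bounds give
$$
  |u(x_c,y)-U(y)|\le Ck^{-5/6}\int(1+\omega^2)^3|\hat A(\omega)|\,d\omega,
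$$
which is the assertion.

To prove \eqref{Nest}, note that $\Ai''(0)=0$ and that $\Ai$ is bounded on $\R$. Therefore $|\Ai(\rho)-\Ai(0)-\Ai'(0)\rho|\le C|\rho|^3$ for every real $\rho$. Now \eqref{Nest} follows from $|\rho|\le2k^{-1/3}(1+\omega^2)$ and $|\Ai(0)+\Ai'(0)\rho-N_0|\le C\omega^2k^{-4/3}$.

To prove \eqref{Gest}, put $\eta=\omega/k$, so that $X=\xi_0^2-2\eta_0\eta-\eta^2$. If $|\eta|\le\xi_0^2/6$, then $\xi_0^2/2\le X\le1$, and \eqref{Gasym} in (P2) gives
$$
  G(k^{2/3}X)=2\sqrt\pi\,e^{-i\pi/4}k^{1/6}X^{1/4}e^{\frac23ikX^{3/2}}+O(k^{-5/6}).
$$
By Taylor's formula,
$$
  X^{1/4}=\xi_0^{1/2}+O(|\omega|/k),\qquad
  \tfrac23kX^{3/2}=\tfrac23k\xi_0^3-2\xi_0\eta_0\omega+O(\omega^2/k).
$$
As the phases are real, this gives \eqref{Gest}. If instead $|\eta|>\xi_0^2/6$, then $1+k^{2/3}|X|\le Ck^{2/3}\eta^2$. By \eqref{Gbound}, both terms on the left of \eqref{Gest} are then at most $Ck^{1/6}|\eta|=Ck^{-5/6}|\omega|$ in modulus.
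\end{proof}

\section{Proof of the main result}\label{sec:proof}

For $k\ge1$, Lemmas~\ref{lem:gb} and~\ref{lem:exact} give
$$
  |u_{GB}(x_c,y)-u(x_c,y)|\le|u_{GB}(x_c,y)-U(y)|+|U(y)-u(x_c,y)|\le Ck^{-5/6}
$$
for all $y\in\R$. For $0<k<1$ each solution satisfies the bound by itself. Indeed, \eqref{ugbc} and \eqref{damp} give $|u_{GB}(x_c,y)|\le Ck^{1/2}$, while \eqref{udef}, \eqref{Gbound} and $|X|\le Ck^{-2}(1+\omega^2)$ give $|u(x_c,y)|\le Ck^{-1/3}$. This proves Theorem~\ref{main}.\qed

\begin{rem}
The proof uses only that $A$ and $(1+\omega^2)^3\hat A$ are integrable, since the second condition bounds the derivatives of $A$ needed in \eqref{taylor}.
\end{rem}

\section{Properties of the Airy function}\label{sec:airy}

We have used the following standard facts from \cite[Chapter 9]{DLMF}.

\begin{itemize}
\item[(P1)] The function $\Ai$ is entire and $\Ai''(\zeta)=\zeta\Ai(\zeta)$, so $\Ai''(0)=0$. It is bounded on $\R$, and all its zeros are real and negative \cite[Sections 9.2, 9.7, 9.9]{DLMF}.

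\item[(P2)] As $|\zeta|\to\infty$ with $|\arg\zeta|\le2\pi/3$, by \cite[Eq.~9.7.5]{DLMF},
$$
  \Ai(\zeta)=\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}}\bigl(1+O(|\zeta|^{-3/2})\bigr).
$$
The function $G(t)=\bar\alpha/\Ai(\alpha t)$ is continuous on $\R$ by (P1). Taking $\zeta=\alpha t$ with $t>0$, we therefore get
\begin{equation}\label{Gasym}
  G(t)=2\sqrt\pi\,e^{-i\pi/4}t^{1/4}e^{\frac23it^{3/2}}+O(t^{-5/4}),\qquad t>0.
\end{equation}
For $t<0$ we have $\arg\zeta=-2\pi/3$ and $\zeta^{3/2}=-|t|^{3/2}$, so $G(t)\to0$ as $t\to-\infty$. Hence
\begin{equation}\label{Gbound}
  |G(t)|\le C(1+|t|)^{1/4},\qquad t\in\R .
\end{equation}

\item[(P3)] Let $\Gamma$ be a path that comes from infinity along a ray $\arg\zeta=\mathrm{const}$ in $\Sigma_-$ and returns to infinity along such a ray in $\Sigma_+$. Then
$$
  \Ai(\rho)=\frac1{2\pi}\int_\Gamma e^{-i(\zeta^3/3+\rho\zeta)}\,d\zeta .
$$
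For the rays $\arg\zeta=-5\pi/6$ and $\arg\zeta=-\pi/6$, this is \cite[Eq.~9.5.4]{DLMF} with integration variable $i\zeta$. Cauchy's theorem gives the general case, since $|e^{-i\zeta^3/3}|=e^{|\zeta|^3\sin(3\arg\zeta)/3}$ and $\sin(3\arg\zeta)<0$ in $\Sigma_\pm$. Differentiating at $\rho=0$, we obtain
\begin{equation}\label{airymom}
  \int_\Gamma\zeta^ne^{-i\zeta^3/3}\,d\zeta=2\pi i^n\Ai^{(n)}(0),\qquad n=0,1,\ldots
\end{equation}
\end{itemize}

\end{document}
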